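# The rigidity of the Boost and the local uniqueness of the Myers/Korotkin-Nicolai black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Reiris, a metrically complete static vacuum solution with compact horizon is a Schwarzschild black hole, a Boost, or has the topology and Kasner asymptotic of the Myers/Korotkin-Nicolai (M/KN) black holes. Members of the third class have been identified only under an $\mathrm S^1$-symmetry hypothesis. We prove two results with no such hypothesis. First, the Kasner exponents occurring in the third class are exactly those of the M/KN solutions; in particular only the Boosts are asymptotic to a Boost. Second, every static black hole close to an M/KN black hole with equal masses is itself an M/KN black hole, whatever the mass, the number of horizons and the twist. The same holds for almost every choice of unequal masses. The main tool is a divergence identity for the non-axisymmetric linearised equations.

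**Contents.** 1. Introduction. 2. Background material. 3. The Kasner exponents. 4. The linearised static equations. 5. Local uniqueness.

## 1 Introduction

The uniqueness theorem of the Schwarzschild solution identifies the static vacuum black holes that are asymptotically flat. Reiris [1, 2] dropped the hypothesis on the asymptotic and found three classes: the Schwarzschild black holes, the Boosts, and the data sets of M/KN type. The third class is described only by its topology and its asymptotic, and two problems about it were posed in [1]. One is to show that its members cannot be asymptotic to a Boost. The other is to decide whether they are all among the explicit axisymmetric solutions of Myers [4] and Korotkin and Nicolai [5]. We solve the first problem, and we solve the second near those solutions when the masses are equal or generic.

The definitions are recalled in section 2. The Kasner exponents are $\alpha,\beta$ for the two torus directions and $\gamma$ for the lapse.

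**Theorem 1.0.1.** *Any static black hole data set is either*

*(I) a Schwarzschild black hole, or*

*(II) a Boost, or*

*(III) of M/KN type, with $\alpha\beta<0$ and $0<\gamma<1$.*

*In particular, a static black hole data set asymptotic to a Boost is a Boost.*

Every $\gamma\in(0,1)$ is attained by an M/KN black hole, so the range is sharp.

An M/KN black hole has $h\geq1$ horizons of masses $M_1,\dots,M_h$ along an axis. The axis closes up after a Weyl length $L$ and a twist by an angle $\theta$. Put $\sigma=2\sum M_i/L\in(0,1)$. We call the solution *locally unique* if every sequence of static black hole data sets converging to it (Definition 2.1.3) consists eventually of M/KN black holes. No symmetry is required of the sequence, and its surface gravities and Kasner data may vary.

**Theorem 1.0.2 (Local uniqueness).** *Let $h\ge1$, $L>0$, $\sigma\in(0,1)$ and $\theta$ be arbitrary.*

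*(a) The M/KN black hole with equal masses is locally unique.*

*(b) The M/KN black hole with masses $(M_1,\dots,M_h)$ is locally unique for all masses outside a closed real-analytic subset, of measure zero, of the simplex $\{M_i>0,\ 2\sum M_i=\sigma L\}$.*

Part (a) covers all the quotients of the original periodic solution of [4, 5] by a translation or a screw motion. For one horizon it has a global consequence.

**Corollary 1.0.3.** *A continuous one-parameter family of static black hole data sets that contains an M/KN black hole with connected horizon consists entirely of M/KN black holes.*

We do not settle the second problem in full. Non-axisymmetric solutions far from the M/KN family are not excluded, and we do not know whether the exceptional set in (b) is empty.

Let us place these results among earlier ones. The closest is the theorem of Reiris and Peraza [3], which identifies the third class assuming an $\mathrm S^1$-symmetry. Theorem 1.0.2 derives that symmetry and then uses their theorem.

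Li and Zhang [6, Theorem 1.5] proved that a non-flat gravitational instanton with infinite fundamental group is asymptotic to a finite quotient of a non-flat Kasner model. This excludes the Boost asymptotic when all the surface gravities agree, because the Riemannian spacetime is then smooth. Theorem 1.0.1 allows arbitrary surface gravities.

Infinitesimal rigidity of Hermitian gravitational instantons is studied in [7], by methods that depend on the Hermitian structure. Destabilising tensors for static Ricci-flat metrics, including the M/KN metrics, are studied in [8]. We know of no earlier uniqueness theorem for the M/KN solutions that does not assume a symmetry.

### 1.1 The structure of the proofs

Theorem 1.0.1 follows from Bochner's formula. If no torus direction contracts, the solid torus carries a parallel one-form, and this is incompatible with a spherical horizon.

Theorem 1.0.2 takes three steps.

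1. For equal masses, every decaying non-axisymmetric solution of the linearised equations is pure gauge.
2. This property persists for almost all masses, by analyticity.
3. This property implies local uniqueness.

Step 1 is the heart of the article. We treat the rotation angle as a time variable, keep its level sets minimal, and put them in conformal gauge. That such a reduction gives a positive bulk energy is an idea going back to Brill [9] and Moncrief [10]. Here a negative boundary term remains on the axis. We remove it by subtracting a gauge solution of angular mode one, found from a mixed boundary value problem of Keldysh–Sedov type.

With several horizons, or with a twist, that problem is in general obstructed. We therefore solve it separately around each horizon, in the cell bounded by two planes of reflection symmetry. The boundary condition on the planes is chosen so that the fluxes from neighbouring cells cancel.

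### 1.2 The contents of this article

Section 2 fixes the notation and states the results quoted. Section 3 proves Theorem 1.0.1. Section 4 carries out step 1. Section 5 carries out steps 2 and 3 and proves Corollary 1.0.3.

## 2 Background material

### 2.1 Static data sets and the known classification

A *static black hole data set* $(\Sigma;g,N)$ is a metrically complete orientable three-manifold with a function $N$, positive in the interior, such that $\partial\Sigma=\{N=0\}$ is compact and non-empty and
$$N\,Ric=\nabla\nabla N,\qquad \Delta N=0 .$$
The components of $\partial\Sigma$ are the *horizons*. On each of them $|\nabla N|$ is a positive constant $\kappa$, the surface gravity.

A *Kasner data* on $(x_0,\infty)\times \mathrm T^2$ is
$$g^{\mathbb K}=dx^2+x^{2\alpha}dy_1^2+x^{2\beta}dy_2^2,\qquad N^{\mathbb K}=c\,x^\gamma,\qquad \alpha+\beta+\gamma=\alpha^2+\beta^2+\gamma^2=1,$$
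where $dy_1,dy_2$ is a basis of translation-invariant one-forms on $\mathrm T^2$ and $c>0$. The relations imply $\alpha\beta=-\gamma(1-\gamma)$. The *Boosts* are the data with $\gamma=1$ on $[0,\infty)\times\mathrm T^2$.

A data set is *asymptotic* to a Kasner data if, for every $s$, it differs from it by $O(x^{-s})$, with $s$ derivatives, in a suitable chart of the end. Data sets of *M/KN type* have Kasner asymptotic, and $\Sigma$ is an open solid torus minus finitely many open balls.

**Theorem 2.1.1** (Reiris [1, 2]). *A static black hole data set is a Schwarzschild black hole, a Boost, or of M/KN type.*

**Theorem 2.1.2** (Reiris–Peraza [3]). *A data set of M/KN type invariant under a non-trivial $\mathrm S^1$-action is an M/KN black hole.*

We call a field *rapidly decaying* if it and all its derivatives decay faster than any inverse power of the distance.

**Definition 2.1.3.** The data sets $(\Sigma;g_n,N_n)$ *converge* to $(\Sigma;g,N)$ if:

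- they converge smoothly on compact sets, boundary included;
- in one chart of the end, all of them and the limit differ from Kasner data by rapidly decaying terms, with bounds independent of $n$;
- the parameters $(\alpha,\beta,\gamma,c,dy_1,dy_2)$ converge to those of the limit.

### 2.2 The M/KN black holes

In the harmonic presentation $\mathfrak g=N^2g$, $U=\ln N$, the static equations read $Ric_{\mathfrak g}=2\,dU\,dU$ and $\Delta_{\mathfrak g}U=0$. The M/KN solutions have the Weyl form
$$\mathfrak g=q+\rho^2d\varphi^2,\qquad q=E\,(d\rho^2+dz^2),\qquad E=e^{2k},$$
with
$$\operatorname{div}(\rho\nabla U)=0,\qquad k_\rho=\rho(U_\rho^2-U_z^2),\qquad k_z=2\rho U_\rho U_z. \tag{2.2.1}$$
Here and in section 4, $\nabla$, $\operatorname{div}$ and the dot product are those of the flat half-plane. Points are identified under $(z,\varphi)\mapsto(z+L,\varphi+\theta)$.

The horizons are disjoint segments $I_i$ of $\{\rho=0\}$, of lengths $2M_i$ and centres $z_i$. Their end points are the *poles*, and the rest of $\{\rho=0\}$ is the *axis*. Up to a constant,
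$$U=-\frac12\sum_i\int_{I_i}G(\rho,z-z')\,dz',$$
where $G$ is the sum of $(\rho^2+(z+nL)^2)^{-1/2}$ over $n\in\mathbb Z$, with $1/|nL|$ subtracted from each term with $n\neq0$. Regularity requires $k=0$ on the axis.

Note that $U_\rho>0$ for $\rho>0$. As $\rho\to\infty$, Fourier expansion in $z$ shows that $U-\sigma\ln\rho$ and $k-\sigma^2\ln\rho$ converge exponentially to constants. Hence, with $D=1-\sigma+\sigma^2$, we have $x\sim\rho^D$ and
$$(\alpha,\beta,\gamma)=D^{-1}\big(1-\sigma,\ \sigma^2-\sigma,\ \sigma\big).$$

**Proposition 2.2.1.** *Given the masses in their cyclic order, exactly one choice of positions, up to translation, gives a regular axis. It depends analytically on the masses.*

*Proof.* Integrating (2.2.1) around $I_i$ gives the classical force formula [11]. The jump of $k$ across $I_i$ is $2\int_{I_i}\partial_zU^{\rm ext}dz$, where $U^{\rm ext}$ is the potential of all the other segments. This equals $-\partial\mathcal E/\partial z_i$, where
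$$\mathcal E=\sum_{i<j}\int_{I_i}\int_{I_j}G(0,z-z')\,dz\,dz'.$$
Since $G_{zz}(0,\cdot)>0$ on $(0,L)$, the Hessian of $\mathcal E$ is positive definite on the simplex of gap lengths. The function $\mathcal E$ is continuous on the closed simplex, and its inward derivative at the boundary is $-\infty$. So it has exactly one critical point, which is non-degenerate. The implicit function theorem gives the analyticity. ∎

In particular, equal masses are equally spaced.

### 2.3 The four-dimensional metric

The metric $\mathbf g=N^2dt^2+g$ is Ricci-flat. Near a horizon it is smooth on a disc bundle once $t$ is given the period $2\pi/\kappa$; see [12]. Different horizons may require different periods.

This causes no difficulty, because we use only *static* tensors. These are the tensors invariant under the translations and the reflection of $t$, and smooth on each disc bundle. Integrals are taken per unit of $t$, that is, against $N\,dV_g$. Elliptic regularity then holds at the horizons, and integration by parts produces no boundary terms there.

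Let $\Delta_L$ be the Lichnerowicz Laplacian and $\mathcal BT=-\operatorname{div}T+\frac12d\operatorname{tr}T$ the Bianchi operator. For any metric [13],
$$2\,DRic(T)=\Delta_LT-\mathcal L_{\mathcal BT}\mathbf g,\qquad \mathcal B(\mathcal L_V\mathbf g)=\nabla^*\nabla V-Ric(V). \tag{2.3.1}$$
For a Ricci-flat metric we also have $\mathcal B\Delta_L=\nabla^*\nabla\mathcal B$.

## 3 The Kasner exponents

*Proof of Theorem 1.0.1.* By Theorem 2.1.1 it suffices to consider a data set of M/KN type. Suppose that $\alpha\geq0$ and $\beta\geq0$. Fix a chart of the end with a high order of decay.

The group $H^1(\Sigma;\mathbb R)=\mathbb R$ injects into $H^1(\mathrm T^2;\mathbb R)$, and the horizons are spheres. So there is a closed, non-exact one-form $\vartheta_0$ that vanishes near $\partial\Sigma$ and equals $c_1dy_1+c_2dy_2$ far out. Our assumption makes $|\vartheta_0|$ bounded.

In the Kasner model, $N*\vartheta_0$ is a combination of $x^{1-2\alpha}dx\wedge dy_2$ and $x^{1-2\beta}dx\wedge dy_1$, which are exact. Hence there is a one-form $\Xi$, supported in the end, such that $W=N*\vartheta_0-d\Xi$ satisfies $\int|W|^2N^{-1}dV_g<\infty$. Minimising
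$$\int N|d\psi|^2dV_g+2\int d\psi\wedge W$$
gives a function $\psi$ with $\int N|d\psi|^2dV_g<\infty$ such that $\vartheta=\vartheta_0+d\psi$ satisfies $d(N*\vartheta)=0$. The equation holds weakly across the horizons too. Thus $\vartheta$ is a smooth static harmonic one-form for $\mathbf g$.

Bochner's formula gives $\frac12\Delta_{\mathbf g}|\vartheta|^2=|\nabla\vartheta|^2$. For any cut-off function $\zeta$ it follows that
$$\int\zeta^2|\nabla\vartheta|^2\leq4\int|d\zeta|^2|\vartheta|^2 .$$
Let $\zeta$ decrease from $1$ to $0$, linearly in $\ln x$, between $x=R$ and $x=R^2$. On the end, $N\,dV_g$ is comparable to $x\,dx\,dy_1dy_2$. So the contribution of $\vartheta_0$ to the right-hand side is $O(1/\ln R)$. The contribution of $d\psi$ also tends to zero. Therefore $\vartheta$ is parallel, and it is non-zero because it is not exact.

The $tt$-component of $\nabla\vartheta=0$ reads $N\langle\vartheta,dN\rangle=0$. So the vector field dual to $\vartheta$ is tangent to the horizons and has no zeros there. This is impossible on a sphere.

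Hence one exponent is negative, say $\alpha<0$. If $\beta\leq0$ then $\gamma>1$, which the Kasner relations forbid. So $\alpha\beta<0$, and $\alpha\beta=-\gamma(1-\gamma)$ gives $0<\gamma<1$. ∎

## 4 The linearised static equations

Let $X=\partial_\varphi$. This section proves the following theorem.

**Theorem 4.0.1.** *Consider an M/KN black hole with equal masses. Let $T$ be a rapidly decaying, complex, static symmetric two-tensor with $DRic(T)=0$ and $\mathcal L_XT=imT$, where $m\neq0$ is an integer. Then $T=\mathcal L_V\mathbf g$ for a static vector field $V$ of polynomial growth with $\mathcal L_XV=imV$.*

Subsection 4.1 fixes a gauge. Subsection 4.2 builds a gauge solution in each cell, and subsection 4.3 proves the divergence identity and the theorem.

We work on the universal cover. The fields below are complex and are multiplied by $e^{-im\theta}$ under $z\mapsto z+L$; we call this *quasi-periodicity*. The reduced equations have real coefficients, so they apply to real and imaginary parts separately. A product of two complex fields means the product of the real parts plus the product of the imaginary parts.

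### 4.1 The gauge

Write $T=2N^2\delta U\,dt^2+\delta g$, and write the variation of the harmonic presentation as
$$\delta\mathfrak g=e^{im\varphi}\big(\chi_{ij}dx^idx^j+2im\,q_{ij}b^jdx^id\varphi+2\rho\,\nu\,d\varphi^2\big),\qquad \delta U=e^{im\varphi}v,$$
where $x^i=(\rho,z)$. The vector field $e^{im\varphi}(Y+im\,\eta\,\partial_\varphi)$, with $Y$ tangent to the half-plane, changes $(\chi,b,\nu,v)$ by
$$\big(\mathcal L_Yq,\ \ Y+\rho^2\nabla\eta/E,\ \ Y^\rho-m^2\rho\eta,\ \ Y\cdot\nabla U\big). \tag{4.1.1}$$
The second fundamental form of the half-planes $\varphi=\text{const}$ varies by $-im\,e^{im\varphi}A$, where $A=(\mathcal L_bq-\chi)/2\rho$. A circle $^\circ$ will denote the symmetric trace-free part.

**Proposition 4.1.1.** *Suppose that $\chi=2\omega q$ and $\nu=0$, and put*
$$p=\frac E\rho\,(v-b\cdot\nabla U),\qquad a=\frac E\rho\,(\nabla b)^\circ .$$
*Then $A=a$, and*
$$2\omega=\operatorname{div}b+2\,b\cdot\nabla k, \tag{4.1.2}$$
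$$\operatorname{div}(\rho\nabla v)=m^2p,\qquad \operatorname{div}a=-2p\,\nabla U, \tag{4.1.3}$$
$$m^2a_{\rho z}=\omega_z-2\rho\,(U_\rho v_z+U_zv_\rho). \tag{4.1.4}$$

*Proof.* Split $Ric_{\mathfrak g}=2\,dU\,dU$ along the half-planes. In the background these are totally geodesic, their lapse is $\rho$, and the normal derivative of $U$ vanishes. That normal derivative varies by $im\,e^{im\varphi}p/E$.

The normal-normal equation linearises to $\delta(\Delta_q\rho)=-m^2\operatorname{tr}_qA$. The left side vanishes because harmonicity is conformally invariant. This gives $A=a$ and (4.1.2).

The equation $\Delta_{\mathfrak g}U=0$ and the Codazzi equation give (4.1.3).

The trace-free tangential equation linearises to
$$m^2a=-\delta(\nabla^q\nabla^q\rho)^\circ-4\rho\,(\nabla U\otimes\nabla v)^\circ,$$
and $\delta(\nabla^q\nabla^q\rho)^\circ=-2(\nabla\omega\otimes\nabla\rho)^\circ$. Its $\rho z$-component is (4.1.4). ∎

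To control regularity, let $S$ be the half-plane $\varphi=0$ doubled across the horizons. It is a smooth surface whose boundary is the doubled axis, and it carries the smooth metric $\tilde q=q/N^2$. *Even* and *odd* refer to the reflection of the double.

On $S$ we have $\rho=Nu$, where $u=|X|_g$. The odd function $N$ and the even function $u$ are defining functions of the horizons and of $\partial S$. The function $w=\rho+iz$ is holomorphic on $S$, with simple critical points at the poles. "Smooth on $S$" always includes the boundary.

Mark the fields of the given $T$ with a superscript $0$. Then $v^0$, $\chi^0/N^2$, $\nu^0/\rho$ and $b^0/u$ are smooth and even on $S$.

**Lemma 4.1.2.** *There is a quasi-periodic gauge transformation $(Y,\eta)$ after which $\chi=2\omega q$, $\nu=0$, and the following hold.*

*(i) The functions $Y^\rho$ and $Y^z$ are smooth on $S$, odd and even respectively, and $Y^\rho=0$ on $\partial S$. The vector field $b-Y$ is smooth and even on $S$, and vanishes on $\partial S$.*

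*(ii) The tensor $a/N$ is smooth on $S$. If $|m|\ge2$, then $a_{\rho\rho}=0$ on the axis.*

*(iii) For some constant $c$, and up to rapidly decaying terms, $Y=c\,\partial_\rho$, $v=c\,U_\rho$ and $b=c\,(1-1/(m^2E))\,\partial_\rho$.*

*Proof.* With $*d\rho=dz$, the equation $(\chi^0+\mathcal L_Yq)^\circ=0$ is equivalent to
$$dY^z-*dY^\rho=\Theta,\qquad \Theta:=-(\chi^0)^\circ(\nabla^qz,\cdot).$$
The form $\Theta$ is smooth, even and rapidly decaying on $S$.

Minimise $\int|*dY^\rho+\Theta|^2$ over one period, among quasi-periodic functions vanishing on $\partial S$. The minimiser is smooth and odd. By Fourier expansion in $z$ it is a constant plus a rapidly decaying term. The form $*dY^\rho+\Theta$ is closed, even and rapidly decaying. Let $Y^z$ be its even primitive that tends to zero at infinity.

Put $\eta=(\nu^0+Y^\rho)/(m^2\rho)$, which is smooth and even on $S$. Then $\nu=0$ and $b-Y=b^0+u^2\nabla^{\tilde q}\eta$. This gives (i) and (iii).

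By (4.1.1),
$$a=A^0+\frac1{2\rho}\,\mathcal L_{\rho^2\nabla\eta/E}\,q .$$
The term $A^0$ is smooth up to the axis, because the half-plane extends to a smooth surface through the axis. So $a$ is bounded near each point of the axis. On the other hand
$$a=\frac N{2u}(\mathcal L_b\tilde q)^\circ,\qquad (\mathcal L_b\tilde q)^\circ=(\mathcal L_{b-Y}\tilde q)^\circ-(\chi^0)^\circ/N^2 .$$
The last tensor is smooth on $S$, and it must vanish on $\partial S$. Hence $a/N$ is smooth.

On the axis, $a_{\rho\rho}=-a_{zz}=-A^0_{zz}$. Up to a factor, this is the component normal to the half-plane of the variation of the curvature vector of the axis. A vector at a point of the axis contributes to that component only in the modes $m=\pm1$. This proves (ii). ∎

### 4.2 The cells

The planes halfway between consecutive horizons are planes of reflection symmetry. We call their traces on the half-plane *walls*, and the points where the walls meet the axis *feet*. On a wall,
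$$U_z=k_z=0. \tag{4.2.1}$$
The walls divide the half-plane into *cells*, each containing one horizon. A prime will denote $\partial_\rho$ along a wall.

Let $F=f\partial_\rho+\xi\partial_z$ satisfy the Cauchy–Riemann equations $f_\rho=\xi_z$, $f_z=-\xi_\rho$, and put $P=\rho^2\nabla(f/\rho)$. Taking $m=1$, $Y=F$ and $\eta=f/\rho$ in (4.1.1) shows that
$$v_F=F\cdot\nabla U,\qquad b_F=F+P/E,\qquad \omega_F=f_\rho+F\cdot\nabla k$$
solves (4.1.2)–(4.1.4) with $m=1$. A direct computation gives
$$a_F=\nabla\nabla f-\frac2\rho(\nabla k\otimes P)^\circ. \tag{4.2.2}$$
Whatever the value of $m$, we set $\hat v=v-v_F$, $\hat b=b-b_F$, and likewise $\hat\omega,\hat p,\hat a$.

**Lemma 4.2.1.** *One can choose $F$ in each cell, quasi-periodically, so that:*

*(i) on each wall, $\xi$ is continuous and $\hat b^z=0$ from both sides;*

*(ii) away from the feet, $\hat v$, $\hat b$ and $b-F$ are smooth on the doubled cell, and on the axis $\hat b=0$ and $b-F=-f\partial_\rho$;*

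*(iii) at distance $\epsilon$ from a foot, $F$ is $C^1$ and $\nabla\nabla F=O(|\ln\epsilon|)$;*

*(iv) $\xi$ decays rapidly, and $f$ is a constant plus a rapidly decaying term.*

*Proof.* Since $b_F^z=\xi-\rho\xi_\rho/E$, condition (i) holds if $\xi=d$ on each wall, where
$$d-\rho\,d'/E=b^z .$$
Put $\Phi(\rho)=\exp\int_1^\rho E\,ds/s$ and take the solution
$$d=\Phi\int_\rho^\infty\frac{E\,b^z}{s\,\Phi}\,ds .$$
The same formula with $b^z$ replaced by $1$ gives $1$. So $d$ decays rapidly, because $b^z$ does.

At the foot, $\Phi/\rho$ is smooth and positive. Also $\partial_\rho b^z=2\rho a_{\rho z}/E-\partial_zb^\rho$ vanishes on the axis, so $b^z=b^z(0)+O(\rho^2)$. It follows that $d$ is smooth at $\rho=0$, with $d(0)=b^z(0)=Y^z(0)$.

On the doubled cell, let $\xi$ be the bounded harmonic function equal to $d$ on the walls and to $Y^z$ on $\partial S$. It is even. The doubled cell is simply connected and the horizon is connected. Hence $\xi$ has an odd conjugate $f$. *This is where one horizon per cell is needed.*

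Item (iv) follows from Fourier expansion in the half-strip. Item (iii) is the standard regularity at a right-angled corner with continuous, piecewise smooth Dirichlet data. Away from the feet, $f$ and $\xi$ are smooth on the doubled cell.

For (ii), we first show that $Z=Y-F$ is a smooth vector field on $S$ at the poles. Its components $Z^\rho,Z^z$ are smooth functions vanishing at each pole, and $(\mathcal L_Z\tilde q)^\circ$ is smooth. Solving a $\bar\partial$-equation near the pole gives a smooth field $Z_0$ with $(\mathcal L_{Z-Z_0}\tilde q)^\circ=0$. Then $(Z-Z_0)(w)$ is holomorphic, smooth up to $\partial S$, and zero at the pole. As $dw$ has only a simple zero there, $Z-Z_0$ is smooth.

The field $Z$ is even, and
$$\hat v=v^0+\frac{Z(N)}N,\qquad b-F=(b-Y)+Z,\qquad \hat b=(b-F)-u\nabla^{\tilde q}\frac fN+\frac fN\nabla^{\tilde q}u .$$
All three are smooth. On the axis $b-F=Z=-f\partial_\rho=P/E$, so $\hat b=0$. ∎

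### 4.3 The divergence identity

In each cell define
$$J=2\rho\,\hat v\,\nabla\hat v+\hat a\,\hat b+(m^2-1)\,a\,(b-F).$$

**Proposition 4.3.1.**
$$\operatorname{div}J=2\rho|\nabla\hat v|^2+\frac\rho E\big(2\hat p^2+|\hat a|^2\big)+(m^2-1)\frac\rho E\big(2p^2+|a|^2\big). \tag{4.3.1}$$

*Proof.* By (4.1.3) for both solutions,
$$\operatorname{div}(\rho\nabla\hat v)=\hat p+(m^2-1)p,\qquad \operatorname{div}\hat a=-2\hat p\,\nabla U .$$
Hence
$$\operatorname{div}(2\rho\hat v\nabla\hat v+\hat a\hat b)=2\rho|\nabla\hat v|^2+\frac\rho E(2\hat p^2+|\hat a|^2)+2(m^2-1)\,p\,\hat v .$$
Since $(\nabla F)^\circ=0$,
$$\operatorname{div}\big(a(b-F)\big)=-2p\,(b\cdot\nabla U-v_F)+\frac\rho E|a|^2=\frac\rho E(2p^2+|a|^2)-2\,p\,\hat v .$$
Multiply the second identity by $m^2-1$ and add it to the first. ∎

Let $[\,\cdot\,]$ denote the value just above a wall minus the value just below it.

**Proposition 4.3.2.** *On each wall, $[J_z]=-(\phi\,\Omega)'$, where $\phi=[f]$ and $\Omega=\rho\,\hat a_{\rho z}/E$.*

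*Proof.* As $[\xi]=0$, we have $[f_z]=-[\xi_\rho]=0$. With (4.2.1) and (4.2.2) this gives
$$[\hat v_z]=[\hat a_{\rho z}]=[\hat\omega_z]=0,\qquad [\hat v]=-\phi\,U_\rho,\qquad [\hat b^\rho]=-\phi-\frac{\rho^2}E\Big(\frac\phi\rho\Big)'.$$
Since $\hat b^z=0$ on both sides,
$$[J_z]=-\phi\big(2\rho U_\rho\hat v_z+\hat a_{\rho z}+(m^2-1)a_{\rho z}\big)-\rho\,\Omega\Big(\frac\phi\rho\Big)'.$$
By (4.1.4) for both solutions, the factor multiplying $-\phi$ equals $\hat\omega_z$.

We claim that $\rho\,\hat\omega_z=(\rho\Omega)'$. On the wall $\hat b^z=0$, so $\partial_z\hat b^\rho=2\Omega$. By (4.1.2),
$$\hat\omega=\partial_\rho\hat b^\rho-\frac\rho E\hat a_{\rho\rho}+\hat b\cdot\nabla k .$$
Differentiating in $z$ and using (4.2.1),
$$\hat\omega_z=2\Omega'-\frac\rho E\,\partial_z\hat a_{\rho\rho}+2k_\rho\Omega .$$
On the wall, the $z$-component of $\operatorname{div}\hat a=-2\hat p\nabla U$ reads $\partial_z\hat a_{\rho\rho}=(E\Omega/\rho)'$. Substituting gives $\hat\omega_z=\Omega'+\Omega/\rho$, as claimed. Therefore
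$$[J_z]=-\frac\phi\rho(\rho\Omega)'-\rho\Omega\Big(\frac\phi\rho\Big)'=-(\phi\,\Omega)'. \qquad∎$$

*Proof of Theorem 4.0.1.* Integrate (4.3.1) over $h$ consecutive cells. Regard $J$ as a one-form, whose flux is conformally invariant. We examine each part of the boundary.

*Horizons and poles.* We have $\hat a\hat b=\frac N2(\mathcal L_{\hat b}\tilde q)^\circ(\hat b/u,\cdot)$. By Lemmas 4.1.2 and 4.2.1, $J/N$ is smooth on the doubled cell away from the feet. So the horizons and the poles contribute nothing.

*Axis.* Here $\rho=0$, $\hat b=0$, and $\hat a$ is locally bounded. The normal component of $J$ is $-(m^2-1)f\,a_{\rho\rho}$, which vanishes by Lemma 4.1.2(ii).

*Feet.* Here $J=O(|\ln\epsilon|)$, so the flux through small arcs tends to zero.

*Infinity.* The fields $b$, $F$ and $\hat b$ are bounded, $\hat v=O(\rho^{-1})$, and $\nabla\hat v,a,\hat a=O(\rho^{-2})$. So the flux tends to zero.

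*Walls.* By quasi-periodicity, $J$ has period $L$. So each wall contributes $-\int_0^\infty[J_z]\,d\rho$. This vanishes by Proposition 4.3.2, because $\phi$ is bounded and $\Omega\to0$ at both ends.

All the terms on the right of (4.3.1) are non-negative, and so they all vanish.

Suppose $|m|=1$. Since $\hat a=0$, the field $\hat b$ is holomorphic in each cell. It vanishes on the axis, so $\hat b=0$. Then $\hat v=0$ because $\hat p=0$, and $\hat\omega=0$ by (4.1.2). Hence $\phi\,U_\rho=-[\hat v]=0$, and $F$ is continuous across the walls. So $F$ is a global solution of the Cauchy–Riemann equations, and $(v,b,\omega)=(v_F,b_F,\omega_F)$ is pure gauge.

Suppose $|m|\geq2$. Then $p=a=0$, so $b$ is holomorphic. The function $b^\rho$ is bounded and harmonic, and it vanishes on $\{\rho=0\}$ by Lemma 4.1.2(i). Hence $b=c'\partial_z$ for a constant $c'$. Then $v=c'U_z$ and $\omega=c'k_z$, which is the gauge solution generated by $e^{im\varphi}b$.

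In both cases $T=\mathcal L_V\mathbf g$ away from the axis and the horizons. The field $V$ has mode $m$, grows at most polynomially, and descends to the quotient. It satisfies the prolonged equation $\nabla\nabla V=Rm*V+\nabla T$, whose coefficients are smooth everywhere. The omitted sets have codimension two in the four-dimensional manifold, so $V$ extends smoothly across them. ∎

## 5 Local uniqueness

Subsection 5.1 gives the linear estimates. Subsection 5.2 shows that equal and generic masses are non-degenerate. Subsection 5.3 deduces local uniqueness, and subsection 5.4 treats connected horizons.

### 5.1 Tensors with zero average

Fix any M/KN black hole, with four-metric $\mathbf g$. Fix $\lambda\in(\alpha,1)$, and a smooth $X$-invariant function $r\geq1$ equal to $\rho^D$ for large $\rho$. A static tensor has *zero average* if its average under the flow of $X$ vanishes. It is *tempered* if $\int r^{-s}|T|^2<\infty$ for some $s$.

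We consider $X$-invariant static metrics $\mathbf b_n$ that converge to $\mathbf g$ smoothly on compact sets and satisfy, uniformly in $n$,
$$|X|\leq Cr^\lambda,\qquad |\nabla X|\leq Cr^{\lambda-1},\qquad |\nabla r|\le C,\qquad |\nabla^jRm|\leq C_jr^{-2}. \tag{5.1.1}$$
We also require that $\{r\leq R\}$ have volume at most $CR^2$, and that unit balls have volume at least $1/(Cr)$. The constant sequence $\mathbf b_n=\mathbf g$ qualifies.

Let $\|T\|_{j,s}$ be the supremum of $r^s$ times the $C^{j,1/2}$ norm of $T$ on unit balls, computed in local covers.

Parseval's identity along the orbits gives $\int r^{-2\lambda}|T|^2\leq\int r^{-2\lambda}|\mathcal L_XT|^2$ for compactly supported $T$ with zero average. With (5.1.1),
$$\int r^{-2\lambda}|T|^2\leq C\int\big(|\nabla T|^2+r^{-2}|T|^2\big). \tag{5.1.2}$$
The next lemma is the usual Agmon-type consequence of this inequality.

**Lemma 5.1.1.** *Let $\mathcal P$ be $\nabla^*\nabla$ or $\Delta_L$ for $\mathbf b_n$. Given $j,s\ge0$, there are a compact set $K$ and a constant $C$, independent of $n$, such that every tempered $T$ with zero average satisfies*
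$$\|T\|_{j+2,s}\leq C\big(\|\mathcal PT\|_{j,s+5}+\sup_K|T|\big).$$

*Proof.* Let $\zeta(r)$ be a compactly supported weight. Apply (5.1.2) to $\zeta T$, and use
$$\int|\nabla(\zeta T)|^2=\int\zeta^2\langle\nabla^*\nabla T,T\rangle+\int|d\zeta|^2|T|^2 .$$
Because $T$ is tempered, we can pass to the weight $\zeta=\min(r^{s+2},R^{s+2+s_1}r^{-s_1})$ for a large fixed $s_1$. It satisfies $|d\zeta|\leq C\zeta/r$ uniformly in $R$.

Since $\lambda<1$, all the terms $r^{-2}\zeta^2|T|^2$ are absorbed by the left side outside a compact set $K$. Letting $R\to\infty$,
$$\|r^{s+1}T\|_{L^2}\leq C\big(\|r^{s+3}\mathcal PT\|_{L^2}+\|T\|_{L^2(K)}\big).$$
The two volume bounds and the Schauder estimates in local covers finish the proof. ∎

**Lemma 5.1.2.** *For large $n$, the operator $\nabla^*\nabla$ on static vector fields with zero average has an inverse $\mathcal G_n$. It satisfies $\|\mathcal G_nV\|_{4,5}\leq C\|V\|_{2,10}$, with $C$ independent of $n$.*

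*Proof.* We claim that $\int r^{-2\lambda}|Y|^2\leq C\int|\nabla Y|^2$ for compactly supported fields with zero average. Otherwise (5.1.2) and Rellich's theorem give a non-zero $\mathbf g$-parallel field with $\int r^{-2\lambda}|Y|^2<\infty$. This is impossible, since $\lambda<1$ and the volume growth is quadratic. The Lax–Milgram theorem now gives the inverse. The bound follows from interior estimates and Lemma 5.1.1. ∎

### 5.2 Non-degeneracy

**Definition 5.2.1.** An M/KN black hole is *non-degenerate* if $\Delta_LT=0$ has no non-zero tempered static solution with zero average.

**Proposition 5.2.2.** *M/KN black holes with equal masses are non-degenerate.*

*Proof.* Let $T$ be a tempered static solution with zero average. It decays rapidly by Lemma 5.1.1. As $\nabla^*\nabla\mathcal BT=0$, integration by parts gives $\mathcal BT=0$. So $DRic(T)=0$ by (2.3.1).

By Theorem 4.0.1, each Fourier component of $T$ has the form $\mathcal L_V\mathbf g$, with $V$ tempered and of zero average. By (2.3.1), $\nabla^*\nabla V=0$. So $V$ decays rapidly, and integration by parts gives $V=0$. ∎

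**Proposition 5.2.3.** *Fix $h,L,\sigma,\theta$. The masses $\mu=(M_1,\dots,M_h)$ of the degenerate M/KN black holes form a closed real-analytic subset of the simplex, of measure zero.*

*Proof.* Let $\mathcal H$ be the Hilbert space of static symmetric two-tensors with zero average and squared norm $\int(|\nabla T|^2+r^{-2\lambda}|T|^2)$. The form $\int r^{-2}|T|^2$ is compact on $\mathcal H$. By (5.1.2), the quadratic form of $\Delta_L$ is coercive up to a compact form. It therefore defines a self-adjoint Fredholm operator. By Lemma 5.1.1, its kernel is the space of solutions in Definition 5.2.1.

Fix $\mu_0$. By Proposition 2.2.1, the positions $z_a(\mu)$ of the poles are analytic in $\mu$. Pull the solutions with masses near $\mu_0$ back to one manifold by
$$(\rho,z)\mapsto\Big(\rho,\ z+\sum_a\big(z_a(\mu)-z_a(\mu_0)\big)\zeta_a\Big).$$
Here $\zeta_a$ is a smooth function of $(\rho^2,z)$, periodic in $z$. It equals $1$ near the $a$-th pole, and $0$ near the other poles and for large $\rho$. Identify the disc bundles by rescaling the $t$-components of tensors with a positive $X$-invariant function, analytic in $\mu$ and constant near each horizon and near infinity.

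In the regular coordinates at the axis, the horizons and the poles, the metrics are jointly analytic in the coordinates and in $\mu$. Indeed, $U$ is there a regular harmonic function, analytic in $\mu$, plus the explicit potential of the adjacent segment, and $k$ is obtained by quadrature. At infinity $U$ and $k$ change only by constants and exponentially decaying terms, because $\sigma$ is fixed.

Hence the forms are bounded on a fixed space $\mathcal H$ and depend analytically on $\mu$. By Lyapunov–Schmidt reduction, the degenerate set is locally the zero set of an analytic determinant. The simplex is connected, and its barycentre is non-degenerate by Proposition 5.2.2. The statement follows. ∎

### 5.3 From non-degeneracy to local uniqueness

**Proposition 5.3.1.** *A non-degenerate M/KN black hole is locally unique.*

*Proof.* Let $(g_n,N_n)$ converge to it. Pull back by compactly supported diffeomorphisms tending to the identity, so that all the metrics have the same Gaussian collar at $\partial\Sigma$ as the limit. Near each horizon, rescale $t$ by the ratio of the surface gravities. The metrics $\mathbf g_n$ are then smooth on the same disc bundles and converge there to $\mathbf g$.

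*The reference metrics.* In the chart of Definition 2.1.3, $X$ is a constant field on $\mathrm T^2$ up to a rapidly decaying term. To see this, note that $X(N)=0$ makes $X^x$ decay rapidly. The mixed components of the Killing equation show that the tangential part of $X$ converges rapidly. The tangential components show that its limit is a Killing field of a flat torus.

Let $\mathbf b_n$ be the average of $\mathbf g_n$ under the flow of $X$, and put $e_n=\mathbf g_n-\mathbf b_n$. Every Kasner data is invariant under constant fields. So, for large $n$, the metrics $\mathbf b_n$ satisfy the hypotheses of subsection 5.1. Moreover $e_n$ and $Ric_{\mathbf b_n}$ tend to zero in every norm $\|\cdot\|_{j,s}$. From now on, operators and norms refer to $\mathbf b_n$.

*The gauge.* Let $\Pi$ be the projection onto tensors with zero average. For a small static vector field $Y$, let $\Psi_Y=\exp(Y)$ and write
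$$\Psi_Y^*\mathbf g_n-\mathbf b_n=e_n+\mathcal L_Y\mathbf b_n+\mathcal Q_n(Y).$$
The remainder consists of terms at least quadratic in $(Y,\nabla Y)$ and of terms containing both $Y$ and $e_n$. So $\mathcal Q_n(0)=0$ and
$$\|\mathcal Q_n(Y)-\mathcal Q_n(\tilde Y)\|_{3,10}\leq C\big(\|Y\|_{4,5}+\|\tilde Y\|_{4,5}+\|e_n\|_{6,5}\big)\|Y-\tilde Y\|_{4,5}.$$
For $Y$ with zero average, (2.3.1) turns the equation $\Pi\mathcal B(\Psi_Y^*\mathbf g_n-\mathbf b_n)=0$ into
$$Y=-\mathcal G_n\big(\mathcal Be_n-Ric_{\mathbf b_n}(Y)+\Pi\mathcal B\mathcal Q_n(Y)\big).$$
By Lemma 5.1.2 and the contraction principle, this has a solution $Y_n$ with $\|Y_n\|_{4,5}\to0$. The map $\Psi_{Y_n}$ is induced by a diffeomorphism of $\Sigma$. The metric $\mathbf g_n'=\Psi_{Y_n}^*\mathbf g_n$ is static and Ricci-flat, and $\|\mathbf g'_n-\mathbf b_n\|_{3,5}\to0$.

*The symmetry.* Let $T_n=\mathcal L_X\mathbf g_n'$. It has zero average and $\|T_n\|_{2,4}<\infty$. The one-form $\mathcal B(\mathbf g_n'-\mathbf b_n)$ is $X$-invariant, so $\mathcal BT_n=0$. Also $DRic_{\mathbf g_n'}(T_n)=0$. By (2.3.1),
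$$\Delta_LT_n=2\,(DRic_{\mathbf b_n}-DRic_{\mathbf g_n'})(T_n),$$
and therefore
$$\|\Delta_LT_n\|_{0,9}\leq C\|\mathbf g_n'-\mathbf b_n\|_{2,5}\,\|T_n\|_{2,4}.$$
Lemma 5.1.1 gives $\|T_n\|_{2,4}\leq C\sup_K|T_n|$ for large $n$.

Suppose $T_n\neq0$ for infinitely many $n$. A subsequence of $T_n/\sup_K|T_n|$ then converges in $C^2_{\rm loc}$. The limit is a non-zero bounded static tensor with zero average, in the kernel of $\Delta_L$ for $\mathbf g$. This contradicts non-degeneracy.

So $T_n=0$ for large $n$. Then $(g_n,N_n)$ is invariant under the $\mathrm S^1$-action conjugated by $\Psi_{Y_n}$, which is smooth because it is isometric. By Theorems 2.1.1 and 2.1.2, the data set is an M/KN black hole. ∎

*Proof of Theorem 1.0.2.* Part (a) follows from Propositions 5.2.2 and 5.3.1. Part (b) follows from Propositions 5.2.3 and 5.3.1. ∎

### 5.4 Connected horizons

*Proof of Corollary 1.0.3.* Continuity is meant in the sense of Definition 2.1.3. The set of parameters giving M/KN black holes is open by Theorem 1.0.2(a) with $h=1$.

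It is also closed. Along a convergent sequence of M/KN black holes, normalise the axial Killing fields by their one-jets at a fixed point. A subsequence converges to a non-zero Killing field of the limit that preserves the lapse. This field is complete, because the level sets of the lapse are compact. The isometry group of the limit data preserves the compact boundary, so it is a compact Lie group. It has positive dimension and therefore contains a circle. By Theorem 2.1.2, the limit is an M/KN black hole. ∎

## References

[1] M. Reiris, *A classification theorem for static vacuum black holes. Part I: the study of the lapse*, arXiv:1806.00818.

[2] M. Reiris, *A classification theorem for static vacuum black holes. Part II: the study of the asymptotic*, arXiv:1806.00819.

[3] M. Reiris and J. Peraza, *A complete classification of $\mathrm S^1$-symmetric static vacuum black holes*, Class. Quantum Grav. 36 (2019); arXiv:1904.12167.

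[4] R. C. Myers, *Higher-dimensional black holes in compactified space-times*, Phys. Rev. D 35 (1987), 455–466.

[5] D. Korotkin and H. Nicolai, *A periodic analog of the Schwarzschild solution*, arXiv:gr-qc/9403029.

[6] M. Li and R. Zhang, *On the structure and asymptotic geometry of gravitational instantons*, arXiv:2612.10407.

[7] L. Andersson and B. Araneda, *Infinitesimal rigidity of Hermitian gravitational instantons*, arXiv:2601.17206.

[8] T. Ozuch, *Stability of gravitational instantons with a bounded Killing vector field*, arXiv:2608.31008.

[9] D. R. Brill, *On the positive definite mass of the Bondi–Weber–Wheeler time-symmetric gravitational waves*, Ann. Physics 7 (1959), 466–483.

[10] V. Moncrief, *Reduction of Einstein's equations for vacuum space-times with spacelike U(1) isometry groups*, Ann. Physics 167 (1986), 118–142.

[11] R. Bach and H. Weyl, *Neue Lösungen der Einsteinschen Gravitationsgleichungen*, Math. Z. 13 (1922), 134–145.

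[12] P. T. Chruściel, *On analyticity of static vacuum metrics at non-degenerate horizons*, Acta Phys. Polon. B 36 (2005), 17–26.

[13] A. L. Besse, *Einstein Manifolds*, Springer, 1987.
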